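\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\oR}{\overline R}
\newcommand{\oF}{\overline F}
\DeclareMathOperator{\Ext}{Ext}
\let\mc\mathcal

\begin{document}
\title[Countably generated flat modules: a short proof]
{A short proof that countably generated flat modules are quite flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Hrbek, Positselski and
Sl\'avik: countably generated flat modules over a commutative Noetherian ring
are quite flat. The original proof depends on the Main Lemma of Positselski and
Sl\'avik, and through it on contramodules and obtainable modules. We replace all
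of this by the choice of a counterexample with maximal annihilator and one exact
sequence of Ext modules. A small variation of the argument recovers two theorems
of Positselski and Sl\'avik, namely the description of flat modules over
Noetherian rings with countable spectrum and the Very Flat Conjecture for
Noetherian rings.
\end{abstract}

\maketitle

\section{Introduction}

The most familiar flat modules over a commutative ring $R$ are its localizations
$S^{-1}R$, and it is natural to ask which flat modules can be assembled from
them. For countable multiplicative subsets $S$, Positselski and Sl\'avik
\cite{PS} made the question precise in the following terms. (Throughout,
``countable'' means at most countable, and multiplicative subsets contain~$1$.)

An $R$-module $C$ is \emph{almost cotorsion} when $\Ext^1_R(S^{-1}R,C)$ vanishes
for each countable multiplicative subset $S\subseteq R$, and an $R$-module $F$
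is \emph{quite flat} when $\Ext^1_R(F,C)$ vanishes for each such $C$. The
general theory of cotorsion pairs \cite[Corollary~6.14]{GT} identifies the quite
flat modules with the direct summands of transfinite extensions of these
localizations. We will work with the Ext definition only.

Hrbek, Positselski and Sl\'avik proved that over a Noetherian ring $R$, every
countably generated flat module is quite flat \cite[Theorem~2.4]{HPS}. Their
proof, the only earlier one known to us, is a Noetherian induction whose step is
\cite[Main Lemma~1.18]{PS}. That lemma says that for countable $S$, a flat
module is quite flat as soon as it becomes so over $S^{-1}R$ and over all the
rings $R/sR$, $s\in S$. Most of the work lies there. The lemma is deduced from a
structure theorem for almost cotorsion modules \cite[Main Lemma~1.22]{PS}, which
is formulated in the language of obtainable modules and proved by means of
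$S$-contramodules.

In this paper we show that no structure theory is needed. If $F$ is not quite
flat, take an almost cotorsion module $C$ with $E=\Ext^1_R(F,C)\ne0$ whose
annihilator $\p$ is as large as possible. Then every element outside $\p$ acts
surjectively on $E$. This has two consequences. First, $\p$ is prime, so $F/\p F$
becomes free after inverting a countable multiplicative subset $S$ disjoint from
$\p$, and therefore $\Ext^1_R(S^{-1}F,C)=0$. Second, every element of $E$ comes
from $\Ext^1_R(S^{-1}F,C)$. Hence $E=0$, a contradiction.

Several of the ideas involved are borrowed. Working with $C$ rather than $F$ is
the point of view of \cite{PS0,PS}. The use of Noetherian induction and of a
countable set of denominators comes from \cite{PS,HPS}; see in particular
\cite[Proposition~2.2 and Theorem~4.7]{HPS}. Reduction to a domain by means of a
maximal counterexample is a classical device, and a similar use of it can be
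found in the proof of \cite[Theorem~1]{Has}. Our Lemma~\ref{nakayama} is an
instance of Milnor's telescope argument, and it is a relative of the Nakayama
lemma for contramodules \cite[Lemma~4.2]{Pos}. What we add is the observation
that, once $C$ is chosen as above, such a Nakayama argument applies directly to
the module $E$.

The whole proof is contained in Section~\ref{section-noetherian}. Apart from
elementary homological algebra, it uses only the Govorov--Lazard Theorem.
Section~\ref{section-arbitrary}, which is not needed for the main result, adapts
the argument to flat modules with any number of generators and deduces
\cite[Theorem~1.17]{PS} and \cite[Main Theorem~1.3]{PS0}.

\section{Noetherian rings}\label{section-noetherian}

We prepare the proof with two lemmas. Both use the telescope presentation of the
direct limit $M$ of a sequence of modules
$M_0\xrightarrow{h_0}M_1\xrightarrow{h_1}\cdots$, that is, the exact sequence
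\begin{equation}\label{telescope}
0\longrightarrow\bigoplus_{n\ge0}M_n\overset{d}{\longrightarrow}
\bigoplus_{n\ge0}M_n\longrightarrow M\longrightarrow0,
\end{equation}
where $d$ sends $x\in M_n$ to $x-h_n(x)\in M_n\oplus M_{n+1}$.

The first lemma collects standard facts, which are used in \cite{HPS} as well
(cf.\ \cite[Lemmas~4.3 and~8.1(a)]{PS}). We include the proofs for completeness.

\begin{lemma}\label{standard}
Let $R$ be a Noetherian commutative ring and $G$ a flat $R$-module.
\begin{enumerate}
\item[(a)] If $G$ is countably generated, then the functor $\Ext^1_R(G,-)$ is
right exact. In particular, quotients of almost cotorsion modules are almost
cotorsion.
\item[(b)] If an $R$-module $C$ is annihilated by an ideal $I$, then
$\Ext^n_R(G,C)\cong\Ext^n_{R/I}(G/IG,C)$ for all $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $G$ as the union of finitely generated submodules
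$G_0\subseteq G_1\subseteq\cdots$. These are finitely presented, and by the
Govorov--Lazard Theorem $G$ is a direct limit of finitely generated free
modules. So each inclusion $G_n\to G$ factors through a finitely generated free
module $P_n$. Passing to a subsequence, we may assume that $P_n$ maps into
$G_{n+1}$. Then $G$ is the direct limit of
$G_0\to P_0\to G_1\to P_1\to\cdots$, hence of the $P_n$. By \eqref{telescope},
$G$ has projective dimension at most one, which gives the right exactness. For
the last assertion, take $G=S^{-1}R$ with $S$ countable.

(b) Let $P_\bullet$ be a free resolution of $G$. As $G$ is flat,
$P_\bullet/IP_\bullet$ is a free resolution of $G/IG$ over $R/I$. The two
resolutions have the same homomorphisms into $C$.
\end{proof}

The second lemma takes over the role of the Main Lemma.

\begin{lemma}\label{nakayama}
Let $S$ be a countable multiplicative subset of a commutative ring $R$, let $F$
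and $C$ be $R$-modules, and put $E=\Ext^1_R(F,C)$. If $sE=E$ for all $s\in S$
and $\Ext^1_R(S^{-1}F,C)=0$, then $E=0$.
\end{lemma}

\begin{proof}
Let $s_0,s_1,\dots$ be a sequence in $S$ in which every element of $S$ occurs
infinitely often. Then $S^{-1}F$ is the direct limit of
$F\xrightarrow{s_0}F\xrightarrow{s_1}\cdots$. Applying $\Ext^1_R(-,C)$ to
\eqref{telescope} and using $\Ext^1_R(S^{-1}F,C)=0$, we see that the map
\[
\prod_{n\ge0}E\longrightarrow\prod_{n\ge0}E,\qquad
(e_n)_n\longmapsto(e_n-s_ne_{n+1})_n
\]
is injective. Given $e_0\in E$, we can choose $e_1,e_2,\ldots\in E$ successively
so that $e_n=s_ne_{n+1}$ for all $n$. This sequence lies in the kernel, so
$e_0=0$.
\end{proof}

\begin{thm}[{\cite[Theorem~2.4]{HPS}}]\label{main-theorem}
Every countably generated flat module $F$ over a Noetherian commutative ring $R$
is quite flat.
\end{thm}

\begin{proof}
Suppose not. Among the almost cotorsion modules $C$ with $\Ext^1_R(F,C)\ne0$,
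choose one whose annihilator $\p$ is maximal under inclusion; this is possible
because $R$ is Noetherian. Put $E=\Ext^1_R(F,C)$.

Let $s\in R\setminus\p$. The module $C/sC$ is almost cotorsion and its
annihilator is strictly larger than $\p$, so $\Ext^1_R(F,C/sC)=0$. Applying the
right exact functor $\Ext^1_R(F,-)$ to $C\xrightarrow{s}C\to C/sC\to0$, we get
\begin{equation}\label{divisible}
sE=E\qquad\text{for all }s\in R\setminus\p.
\end{equation}
Thus any product of elements of $R\setminus\p$ acts surjectively on $E\ne0$,
whereas $\p E=0$. Hence $\p$ is a prime ideal.

Consider the module $\oF=F/\p F$ over the domain $\oR=R/\p$, and let
$L\cong\oR^{(X)}$ be the span of a maximal linearly independent subset
$X\subseteq\oF$. Then $\oF/L$ is a countably generated torsion $\oR$-module. For
each of its countably many generators, pick an element of $R\setminus\p$
annihilating it. These elements generate a countable multiplicative subset
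$S\subseteq R\setminus\p$ such that
$S^{-1}\oF=S^{-1}L\cong(S^{-1}\oR)^{(X)}$. Lemma~\ref{standard}(b), applied to
the flat $R$-modules $S^{-1}F$ and $S^{-1}R$, gives
\begin{equation}\label{generic}
\begin{split}
\Ext^1_R(S^{-1}F,C)&\cong\Ext^1_{\oR}(S^{-1}\oF,C)\\
&\cong\Ext^1_{\oR}(S^{-1}\oR,C)^X\cong\Ext^1_R(S^{-1}R,C)^X=0.
\end{split}
\end{equation}
By \eqref{divisible}, \eqref{generic} and Lemma~\ref{nakayama}, we have $E=0$, a
contradiction.
\end{proof}

\section{Flat modules with arbitrarily many generators}\label{section-arbitrary}

Countable generation of $F$ was used twice above: to obtain \eqref{divisible},
and to find the subset $S$. The first use can be avoided by a dimension shift.
Turning the second into a hypothesis, we arrive at the following criterion.

\begin{prop}\label{criterion}
Let $R$ be a Noetherian commutative ring, $\mc S$ a set of countable
multiplicative subsets of $R$, and $\mc C$ the class of all $R$-modules $C$ such
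that $\Ext^1_R(S^{-1}R,C)=0$ for all $S\in\mc S$. Let $F$ be a flat $R$-module.
Assume that for every prime ideal $\p$ there is $S\in\mc S$, disjoint from $\p$,
for which $S^{-1}(F/\p F)$ is a free $S^{-1}(R/\p)$-module. Then
$\Ext^1_R(F,C)=0$ for all $C\in\mc C$.
\end{prop}

\begin{proof}
By Lemma~\ref{standard}(a), the class $\mc C$ is closed under quotients. If the
assertion fails, choose $C\in\mc C$ whose annihilator $\p$ is maximal subject to
$E=\Ext^1_R(F,C)\ne0$.

Let $s\in R\setminus\p$, and put $I=\p+sR$ and $M=\{c\in C\mid sc=0\}$. Embed
the $R/I$-module $M$ in an injective $R/I$-module $J$. By
Lemma~\ref{standard}(b), we have $\Ext^n_R(G,J)=0$ for all flat $R$-modules $G$
and all $n\ge1$; in particular, $J\in\mc C$. So $J/M$ and $C/sC$ belong to
$\mc C$, and both are annihilated by $I\supsetneq\p$. By the choice of $C$,
\[
\Ext^2_R(F,M)\cong\Ext^1_R(F,J/M)=0
\qquad\text{and}\qquad
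\Ext^1_R(F,C/sC)=0.
\]
Consequently, both maps in $C\xrightarrow{s}sC\hookrightarrow C$ induce
surjections on $\Ext^1_R(F,-)$. This proves \eqref{divisible}, and it follows as
before that $\p$ is prime.

The computation \eqref{generic} is valid for the subset $S\in\mc S$ which the
hypothesis provides for $\p$. Lemma~\ref{nakayama} now gives $E=0$, a
contradiction.
\end{proof}

Two theorems of Positselski and Sl\'avik follow by making suitable choices
of~$\mc S$.

\begin{cor}[{\cite[Theorem~1.17]{PS}}]
If a Noetherian commutative ring $R$ has only countably many prime ideals, then
all flat $R$-modules are quite flat.
\end{cor}

\begin{proof}
Given a prime $\p$, pick an element of $\q\setminus\p$ for each prime
$\q\supsetneq\p$, and let $S$ be the multiplicative subset generated by these
elements. Then $S$ is countable and disjoint from $\p$. The domain
$S^{-1}(R/\p)$ has no nonzero prime ideals, so it is a field and all its modules
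are free. Hence Proposition~\ref{criterion} applies to any flat module, with
$\mc S$ the set of all countable multiplicative subsets.
\end{proof}

An $R$-module $F$ is called \emph{very flat} if $\Ext^1_R(F,C)=0$ whenever
$\Ext^1_R(R[r^{-1}],C)=0$ for all $r\in R$. The case $F=A$ of the next statement
is the Very Flat Conjecture for Noetherian rings.

\begin{cor}[{\cite[Main Theorem~1.3]{PS0}}]
Let $A$ be a finitely generated commutative algebra over a Noetherian
commutative ring $R$. Every finitely generated $A$-module $F$ which is flat over
$R$ is very flat over $R$.
\end{cor}

\begin{proof}
For a prime ideal $\p$ of $R$, the module $F/\p F$ is finitely generated over
$A/\p A$, which is a finitely generated algebra over the Noetherian domain
$R/\p$. In this situation, Grothendieck's generic freeness lemma
\cite[Theorem~24.1]{Mat} provides $r\in R\setminus\p$ such that
$(F/\p F)[r^{-1}]$ is free over $(R/\p)[r^{-1}]$. Apply
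Proposition~\ref{criterion} with $\mc S$ consisting of the subsets
$\{1,r,r^2,\dots\}$, $r\in R$.
\end{proof}

\end{document}
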